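\documentclass[11pt,oneside]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand\ep{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\cN{\mathcal{N}}
\newcommand\cE{\mathcal{E}}
\begin{document}

\begin{center}
{\Large\bf Separation, locking and pulsation of the fronts in a}\\[2mm]
{\Large\bf prey-predator model with different free boundaries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract.} We study the diffusive Lotka-Volterra prey-predator model in which each species has its own Stefan free boundary. The diffusion rate, the growth rate $a$ and the two moving parameters are arbitrary. Suppose that the product $bc$ of the interaction coefficients is small and $b\ne a$. We prove that, whenever both species spread, both free boundaries have limiting velocities. The solution converges uniformly either to two separating semi-waves, in one of the two possible orders, or to a single wave which carries both fronts. All three behaviors can occur for the same parameters, so the asymptotic speeds may depend on the initial data. We also prove that this classification does not extend to all parameters. For suitable parameters with $bc$ large there is a solution whose front velocities approach nonconstant periodic functions.
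\end{quote}

\section{Introduction}

When a predator and its prey colonize new ground together, each has its own range boundary. One would like to know how fast the two boundaries move, and whether one species leaves the other behind. Wang and Zhang \cite{WZ} proposed the following model for this situation:
\begin{equation}\label{1.1}
\left\{\begin{array}{ll}
u_t-du_{xx}=u(a-u-bv), &t>0,\ 0<x<g(t),\\
v_t-v_{xx}=v(1-v+cu), &t>0,\ 0<x<h(t),\\
u_x(t,0)=v_x(t,0)=0, &t\ge0,\\
g'(t)=-\beta u_x(t,g(t)),\quad h'(t)=-\mu v_x(t,h(t)), &t\ge0,\\
u=0\ \text{ for } x\ge g(t),\quad v=0\ \text{ for } x\ge h(t), &t\ge0,\\
(u,v,g,h)=(u_0,v_0,g_0,h_0), &t=0.
\end{array}\right.
\end{equation}
Here $u$ is the prey, $v$ is the predator, $a,d,\beta,\mu>0$ and $b,c\ge0$. The data satisfy
\begin{equation}\label{1.2}
u_0\in C^2([0,g_0]),\quad u_0'(0)=u_0(g_0)=0,\quad u_0>0\ \text{ in } [0,g_0),
\end{equation}
and likewise for $(v_0,h_0)$. We do not impose the order $g_0\ge h_0$, which plays no role in the existence proof of \cite{WZ}. It is shown there that \eqref{1.1} has a unique global classical solution, and that $g',h'$ are positive and bounded in terms of the parameters and the $C^1$ norms of the data. It is also shown that a species whose front stays bounded dies out. We are concerned with the remaining case $g(t),h(t)\to\infty$, and call such solutions \emph{spreading}. The \emph{gap} is
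\[\ell(t)=g(t)-h(t).\]

For a single species the answer is known. Given $\nu,D,\theta>0$, there is a unique pair $(k,Q)$ with
\begin{equation}\label{1.3}
DQ''+kQ'+Q(\theta-Q)=0,\ \ Q'<0\ \text{ in }(-\infty,0],\qquad Q(-\infty)=\theta,\ \ Q(0)=0,\ \ -\nu Q'(0)=k,
\end{equation}
and $k=k(\nu,D,\theta)$ is strictly increasing in $\theta$ \cite{BDK,DLin}. For the corresponding logistic free boundary problem, with an initial interval longer than $\pi\sqrt{D/\theta}$, the right front minus $kt$ has a finite limit \cite{DLin,DMZ}. We extend $Q$ by zero, and write $(k_1,Q_1)$ and $(k_2,Q_2)$ for the pairs belonging to $(\beta,d,a)$ and $(\mu,1,1)$.

For the system, comparison with logistic equations gives
\[k(\beta,d,a-b(1+ac))-o(1)\le\frac{g(t)}t\le k_1+o(1),\qquad k_2-o(1)\le\frac{h(t)}t\le k(\mu,1,1+ac)+o(1)\]
when $a>b(1+ac)$. These bounds are sharpened in \cite{WZ} in the limit of large $\beta$ and $\mu$. They leave open whether the speeds exist and what the solution looks like near the fronts.

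More is known for competition models, which preserve an order. Exact speeds were obtained in \cite{DWZ,WND}, and Du and Wu \cite{DW1,DW2} classified the spreading behaviors for weak-strong competition with two free boundaries. For prey-predator Cauchy problems the speeds can be found by linearizing ahead of the front \cite{DGM}. Neither approach applies to \eqref{1.1}: no order is preserved, and a Stefan front is driven by the nonlinear profile behind it. When $b=0$ or $c=0$, one species lives in a shifting environment, and the problem is close to those of \cite{DWeiZ,HHSD}. Locked fronts without free boundaries were studied by Faye and Holzer \cite{FH}. Pulsating fronts in a homogeneous medium are familiar in combustion \cite{MS}, and Lou and Xin \cite{LX} recently found a Hopf bifurcation for a Lotka-Volterra prey-predator system with variable coefficients on a fixed interval.

We prove the following.
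\begin{itemize}
\item If $bc$ is small and $b\neq a$, then for every spreading solution $g'(t)$ and $h'(t)$ converge, and $(u,v)$ converges uniformly to one of three wave patterns (Theorem \ref{th5.1}). Only the product has to be small, and strong predation $b>a$ is included.
\item Apart from borderline equalities, a comparison of four speeds decides whether the fronts can separate, and in which order. For an open set of parameters all three patterns occur (Theorem \ref{th5.2}).
\item For some parameters with $bc$ large there is a spreading solution for which $g'$, $h'$ and $g-h$ oscillate forever (Theorem \ref{th6.1}).
\end{itemize}
In place of a comparison principle we use the fact, proved in Proposition \ref{p4.1}, that the two velocities are Lipschitz functions of the gap up to an exponentially small error. The gap therefore behaves like a solution of a scalar autonomous equation and cannot oscillate.

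Section 2 contains estimates which do not depend on the initial data. Section 3 treats the scalar problems that arise when $bc=0$. In Section 4 we compare two solutions, and in Section 5 we deduce the classification. Section 6, which does not use Sections 2, 4 and 5, constructs the pulsating solution. We close with a discussion, and one computation is left to the appendix.

\section{Uniform estimates and entire solutions}

An \emph{entire solution} satisfies the equations and free boundary conditions of \eqref{1.1} for all $(t,x)\in\R^2$. Each of its fronts is either a $C^1$ function, or identically $+\infty$, or identically $-\infty$. In the last case the species is absent. Put
\[(u_*,v_*)=\Big(\frac{a-b}{1+bc},\frac{1+ac}{1+bc}\Big)\ \text{ if } b<a,\qquad (u_*,v_*)=(0,1)\ \text{ if } b>a.\]

\begin{defi}
A wave $(s,U,V)$ is a bounded entire solution $(U,V)(x-st)$ with $s>0$ and fronts $st+g_*$, $st+h_*$, such that each component is positive behind its front and $(U,V)(-\infty)=(u_*,v_*)$. It is

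{\rm(a)} a predator wave if $h_*=0$, $g_*=+\infty$ and $U(+\infty)=a$;

{\rm(b)} a prey wave if $g_*=0$, $h_*=+\infty$ and $V(+\infty)=1$;

{\rm(c)} a locked wave with gap $\ell_*$ if $h_*=0$ and $g_*=\ell_*\in\R$.
\end{defi}

Write $p=(a,b,c,d,\beta,\mu)$. In Sections 2--4 we fix $p_0$ with
\[b_0c_0=0,\qquad b_0\ne a_0,\]
and let $p$ vary in a compact relative neighborhood $\cN$ of $p_0$. We take $\cN$ so small that $bc<1$ and one of the following holds throughout $\cN$:
\[{\rm(W)}\quad a>b(1+ac),\qquad\qquad{\rm(S)}\quad b>a.\]
Solutions of \eqref{1.1} are extended evenly across $x=0$ whenever this is convenient.

\begin{lem}\label{l2.1}
There are $\delta\in(0,1)$ and $L>1$, depending only on $\cN$, such that the following hold for every spreading solution at all large times (with $x\ge0$), and for every wave at all times.

{\rm(E1)} The finite fronts satisfy $\delta\le g',h'\le L$. The functions $u,v$ are bounded by $L$ in $C^{5/4,\,5/2}$ up to their fronts.

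{\rm(E2)} $v\ge\delta\min\{1,h-x\}$ for $x\le h$.

{\rm(E3)} In case {\rm(W)}, $u\ge\delta\min\{1,g-x\}$ for $x\le g$. In case {\rm(S)} this holds for $h-L\le x\le g$; moreover $g\ge h-L$, and $a-bv\le-\delta$ for $x\le h-L$.
\end{lem}

\begin{proof}
{\it Step 1: Upper bounds.} Comparison with ordinary differential equations gives $u,v\le M=M(\cN)$ for large $t$. On $[t_0-1,t_0]\times(-\infty,g(t_0))$ the function $u$ is a lower solution of $z_t=dz_{xx}+az$, and it vanishes at $x=g(t_0)$. Hence
\[u(t_0,x)\le Me^a\,{\rm erf}\big((g(t_0)-x)/(2\sqrt d)\big).\]
This bounds $g'(t_0)$, and $h'$ is bounded in the same way. The $L^q$ and Schauder estimates in the frames $x-g(t)$ and $x-h(t)$ give the upper bounds in (E1).

Consider now a sequence of solutions with parameters in $\cN$, translated about points $(t_n,x_n)$ with $x_n\ge0$ and $t_n$ sufficiently late. A subsequence converges locally to an entire solution. The strong maximum principle, Hopf's lemma and forward uniqueness give the following alternative.

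\smallskip
(P) In such a limit, each species either vanishes identically, or is positive behind its front at all times. A finite front is at rest in the first case and has positive speed in the second.
\smallskip

{\it Step 2: Lower bounds for $v$.} Choose $\theta\in(0,1]$ such that $a-bv\ge\theta$ for large $t$ in case (W), and $a\ge\theta$ in case (S). Choose $l$ with $\max\{1,d\}\pi^2/l^2\le\theta/3$. Suppose that, at time $t_0$, a species has density at least $m$ on an interval of length $l$ with midpoint $x_0$. Suppose also that its growth rate, $a-bv$ or $1+cu$, is at least $\theta$ on this interval up to time $t$. The lower solution $\min\{\theta/3,me^{\theta(t-t_0)/3}\}\cos(\pi(x-x_0)/l)$ shows that the density at $(t,x_0)$ is at least
\begin{equation}\label{2.1}
\min\{\theta/3,\ me^{\theta(t-t_0)/3}\}.
\end{equation}

Let $m(t)$ be the minimum of $v(t,\cdot)$ on $I(t)=[h(t)-1-l,\,h(t)-1]$, and let $\tau\ge3$. If $h(t)-h(t-\tau)\le1/4$, then \eqref{2.1} and the interior Harnack inequality give
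\[m(t)\ge C^{-1}\min\{\theta/3,\ m(t-\tau)e^{\theta(\tau-1)/3}\},\]
with $C$ independent of $\tau$. Fix $\tau$ with $e^{\theta(\tau-1)/3}\ge2C$. If instead $h(t)-h(t-\tau)>1/4$, then (P) and compactness bound $m(t)$ from below. Thus, for some $\delta_1=\delta_1(\cN)$ and all large $t$,
\begin{equation}\label{2.2}
m(t)\ge\min\{\delta_1,\ 2m(t-\tau)\}.
\end{equation}
It follows that $m(t)\ge\delta_1$ eventually. By (P), this gives $h'\ge\delta$, and also (E2) within distance $l+1$ of the front. Outside a fixed bounded set, every other point $x<h(t)$ was the midpoint of $I(t')$ at an earlier time with $m(t')\ge\delta_1$, so \eqref{2.1} applies to it. On the bounded set we apply \eqref{2.1} from a fixed time. This proves (E2). In case (W) the same argument applies to $u$.

{\it Step 3: Lower bounds for $u$ in case {\rm(S)}.} In a limit with $h\equiv+\infty$ we have $v\ge\delta$ and $v_t\ge v_{xx}+v(1-v)$ in $\R^2$. Hence $v\ge1$, and then $u\equiv0$. So there is $L_1$ such that, at large times, $a-bv\le(a-b)/2$ for $x\le h-L_1$, and $g'<h'$ whenever $\ell\le-L_1$. If $\ell\le-L_1$ at a large time, this remains so. Then $\int_0^gu\,dx+dg/\beta$, whose derivative is $\int_0^gu(a-u-bv)\,dx$, is nonincreasing, which contradicts $g\to\infty$. Therefore $\ell>-L_1$ at large times.

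Since $h'\ge\delta$, the front $g$ cannot be at rest in a limit with finite gap. By (P), the analogue of $m(t)$ for $u$ is bounded below whenever $\ell(t)\le l+2$. When $\ell(t)>l+2$, the interval used in the proof of \eqref{2.2} is free of predators up to time $t$. So \eqref{2.2} holds for $u$ in both cases. As before, $g'\ge\delta$, and \eqref{2.1} bounds $u$ from below on $[h+l/2,\,g-1-l/2]$. Fix $L\ge L_1$. The rest of $[h-L,g]$ lies within a bounded distance of this interval or of $g$, and (P) gives (E3) after $\delta$ is decreased.

The same steps apply to waves. For a component whose front is $+\infty$, use \eqref{2.1} with $t_0\to-\infty$.
\end{proof}

\begin{rem}\label{r2.1}\rm
Let $\mathcal D_M$ be the class of data with $C^2$ norms at most $M$ and
\[u_0\ge M^{-1}\min\{1,g_0-x\},\qquad v_0\ge M^{-1}\min\{1,h_0-x\}.\]
On bounded time intervals, the corresponding solutions have uniform upper bounds. By Harnack's inequality they also have uniform lower bounds at distance at least $1$ behind the fronts. Spreading was used above only to make $g,h$ large and to bound $\ell$ from below. Hence, for data in $\mathcal D_M$ with $g_0,h_0$ large, (E1)--(E3) hold for $t\ge T(M)$. In case (S) this is true as long as $\ell$ has stayed above $L+l+2$.
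\end{rem}

Let $\cE(p)$ be the set of entire solutions which satisfy (E1)--(E3) for all $t$. It contains all waves and all limits of late translates of spreading solutions. If $p_n\to p$, any sequence of elements of $\cE(p_n)$ has a subsequence converging locally to an element of $\cE(p)$.

\begin{lem}\label{l2.2}
An element of $\cE(p)$ without finite fronts is constant. It equals $(u_*,v_*)$, $(a,0)$, $(0,1)$ or $(0,0)$ when $(g,h)$ is $(+\infty,+\infty)$, $(+\infty,-\infty)$, $(-\infty,+\infty)$ or $(-\infty,-\infty)$, respectively.
\end{lem}

\begin{proof}
We compare with logistic ordinary differential equations started at times tending to $-\infty$. This settles every case except the first one under (W). There it gives
\[a-b\sup v\le\inf u\le\sup u\le a-b\inf v,\qquad 1+c\inf u\le\inf v\le\sup v\le1+c\sup u.\]
Since $bc<1$, both functions are constant.
\end{proof}

\section{Preliminaries on the scalar problems}

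Let $z$ be a component of an element of $\cE(p)$ which has a finite front $\rho$. It satisfies
\begin{equation}\label{3.1}
z_t=Dz_{xx}+z(r-z)\ \text{ for } x<\rho(t),\qquad z(t,\rho(t))=0,\qquad\rho'=-\nu z_x(t,\rho(t)),
\end{equation}
where $(\nu,D,r)$ is $(\beta,d,a-bv)$ or $(\mu,1,1+cu)$. If $r=r(x-st)$, a \emph{steady state} is a positive solution which is stationary, together with its front, in the frame $y=x-st$.

The upper solution in the next proof comes from \cite{DMZ}, and the weighted energy adapts that of Fife and McLeod \cite{FM}. For statements like (iii), see also \cite{LZ}.

\begin{lem}\label{l3.1}
Let $\theta>0$ and let $(k,Q)$ solve \eqref{1.3}.

{\rm(i)} If $r\le\theta$, then $\rho(t)-\rho(t')\le k(t-t')+C$ for all $t\ge t'$. If $r\ge\theta$, then $\rho(t)-\rho(t')\ge k(t-t')-C$ for all $t\ge t'$.

{\rm(ii)} Let $r=r(x-st)$ with $s>0$, and put $\eta(t)=\rho(t)-st$. If $\eta$ is bounded on a half-line, a steady state exists. If $\eta$ is bounded on $\R$ and the steady state is unique, then $z$ equals it.

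{\rm(iii)} If $r\equiv\theta$, then $\rho'\equiv k$ and $z=Q(x-\rho(t))$.
\end{lem}

\begin{proof}
(i) Take $t'=0$. If $r\le\theta$, then $z\le\theta$, since $z$ is bounded and entire. Let $m=e^{-\theta t/2}$ and $\bar z=(1+m)Q(x-\bar\rho)$, where $\bar\rho'=k+Km$ and $Q(\rho(0)-\bar\rho(0))=\theta/2$. For large $K\ge k$,
\[\bar z_t-D\bar z_{xx}-\bar z(\theta-\bar z)\ge m\big[K|Q'|+Q(Q-\theta/2)\big]\ge0,\qquad\bar\rho'\ge-\nu\bar z_x(t,\bar\rho).\]
Hence $\rho\le\bar\rho$. If $r\ge\theta$, then $z\ge\delta\min\{1,\rho-x\}$ behind the front, by (E2) and (E3). We compare with a translate of one fixed compactly supported spreading solution of the logistic problem, and use the result of \cite{DMZ} quoted after \eqref{1.3}.

(ii) In the frame $y=x-st$ define
\[J(t)=\int_{-\infty}^{\eta}e^{sy/D}\Big(\frac D2z_y^2-\frac r2z^2+\frac13z^3\Big)dy+\frac{D^2s}{2\nu^2}e^{s\eta/D}.\]
At the front, $z_t=-\eta'z_y$ and $-\nu z_y=\eta'+s$. Therefore
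\[J'(t)=-\int_{-\infty}^\eta e^{sy/D}z_t^2\,dy-\frac{D}{2\nu^2}e^{s\eta/D}(\eta')^2(\rho'+s)\le0.\]
If $\eta$ is bounded on a half-line, $J$ has a finite limit at that end. Every limit of time translates in that direction has constant $J$, so it is a steady state. If the limits of $J$ at both ends agree, then $z$ itself is steady.

(iii) By (i), $\eta$ is bounded when $s=k$. By uniqueness for the initial value problem at the front, the steady states are the translates of $Q$. Multiplying \eqref{1.3} by $e^{ky/D}Q'$ and integrating, we find that $J=0$ on all of them. Hence $J\equiv0$ and $z$ is steady.
\end{proof}

Consider an element of $\cE(p_0)$ with exactly one finite front. The other species is absent, or exerts no influence, or feels no influence and is therefore constant. In each case Lemma \ref{l3.1}(iii) applies, and the speed of the finite front is
\begin{equation}\label{3.2}
\begin{array}{llll}
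g'=k_1&\text{if } h\equiv-\infty,\qquad&g'=k(\beta,d,a-b)&\text{if } h\equiv+\infty,\\
h'=k_2&\text{if } g\equiv-\infty,&h'=k(\mu,1,1+ac)&\text{if } g\equiv+\infty,
\end{array}
\end{equation}
evaluated at $p_0$. In case (S), the configurations with $\ell=-\infty$ are excluded by (E3).

\begin{lem}\label{l3.2}
Assume that exactly one of $b_0,c_0$ is zero.

{\rm(i)} An element of $\cE(p_0)$ with two finite fronts and bounded gap is a locked wave up to translation. There is at most one such wave.

{\rm(ii)} Take $p_n\to p_0$ and spreading solutions for $p_n$ with gaps $\ell_n$. Suppose that $\liminf_{t\to\infty}\ell_n\to\underline\ell$ and $\limsup_{t\to\infty}\ell_n\to\overline\ell$ in $[-\infty,\infty]$. Then $\underline\ell=\overline\ell$.
\end{lem}

\begin{proof}
In an element of $\cE(p_0)$ with two finite fronts, one species is a logistic semi-wave by Lemma \ref{l3.1}(iii). Place its front at $st$. The other species solves \eqref{3.1} with $r=r(x-st)$, where
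\[(s,r,\eta)=(k_1,\,1+cQ_1,\,-\ell)\ \text{ if } b_0=0,\qquad(s,r,\eta)=(k_2,\,a-bQ_2,\,\ell)\ \text{ if } c_0=0.\]
The function $r$ is monotone, and it is nonconstant on every half-line $(-\infty,y)$. Put $r_\pm=r(\pm\infty)$.

(i) Let $Z_1,Z_2$ be bounded positive solutions of $DZ_i''+sZ_i'+Z_i(r_i-Z_i)=0$ in $(-\infty,0)$ with $Z_i(0)=0$, where $r_1\le r_2$. The function $w=e^{sy/D}(Z_1'Z_2-Z_1Z_2')$ satisfies
\[Dw'=e^{sy/D}Z_1Z_2(r_2-r_1+Z_1-Z_2).\]
On a component of $\{Z_1>Z_2\}$ it would be strictly increasing, nonnegative at the left end and nonpositive at the right end. Hence $Z_1\le Z_2$. If $r_1\not\equiv r_2$, Hopf's lemma gives $|Z_1'(0)|<|Z_2'(0)|$.

All steady states have slope $-s/\nu$ at the front, so there is at most one. Lemmas \ref{l3.1}(ii) and \ref{l2.2} now give (i). Comparing with a logistic semi-wave, we also obtain:
\begin{equation}\label{3.3}
\text{if $k(\nu,D,\theta)=s$ for a positive $\theta\in\{r_-,r_+\}$, there is no steady state.}
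\end{equation}

(ii) Suppose not, and let $\underline\eta<\overline\eta$ be the corresponding limits for $\eta$. For large $n$, each level $\eta_0\in(\underline\eta,\overline\eta)$ is crossed in both directions at arbitrarily late times. Passing to the limit, we obtain an element of $\cE(p_0)$ with
\begin{equation}\label{3.4}
\eta(0)=\eta_0,\qquad\underline\eta\le\eta(t)\le\overline\eta\quad\text{for all } t\in\R.
\end{equation}
If both bounds are finite, this contradicts (i), because $\eta_0$ is arbitrary.

If $\overline\eta=+\infty$, take upward and downward crossings of levels tending to $+\infty$. By \eqref{3.2}, $\eta'$ tends to $k(\nu,D,r_+)-s$ along both sequences, so this number is zero. In the same way, $\underline\eta=-\infty$ implies $r_->0$ and $k(\nu,D,r_-)=s$. Since $r_+\ne r_-$, exactly one of the bounds is infinite. Let $\theta$ be the corresponding limit of $r$, so that \eqref{3.3} applies.

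Either $r\le\theta$ or $r\ge\theta$. By Lemma \ref{l3.1}(i), the function $\eta$ in \eqref{3.4} is bounded above on one of the half-lines $\pm t\ge0$ and bounded below on the other. It also has a one-sided bound on all of $\R$. So it is bounded on a half-line, and Lemma \ref{l3.1}(ii) contradicts \eqref{3.3}.
\end{proof}

At $p_0$ we have met finitely many steady profiles: at most four logistic semi-waves, and possibly the one in Lemma \ref{l3.2}(i). Let $Z$ be one of them, translated so that its front is at $0$, with speed $s$ and growth rate $r(y)$. The function $r$ is Lipschitz and monotone, and $r-2Z\to-|r(-\infty)|<0$ as $y\to-\infty$. Put $\mathcal L=D\partial_{yy}+s\partial_y+r-2Z$.

\begin{lem}\label{l3.3}
The following holds for all small $\gamma>0$. Let $\phi\in W^{1,2}_{q,\rm loc}(\R\times(-\infty,0])$, $q>3$, and $\zeta\in C^1(\R)$ satisfy $|\phi|+|\zeta|+|\zeta'|\le Ce^{\gamma|t|}$ and
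\begin{equation}\label{3.5}
\phi_t=\mathcal L\phi+\zeta'Z'+\zeta r'Z\ \text{ for } y<0,\qquad\phi(t,0)=0,\qquad\zeta'=-\nu\phi_y(t,0).
\end{equation}
Then $\phi\equiv0$ and $\zeta'\equiv0$. If $r$ is nonconstant, then also $\zeta\equiv0$.
\end{lem}

\begin{proof}
We have $\mathcal LZ'=-r'Z$, $Z'(0)=-s/\nu$ and $DZ''(0)=s^2/\nu$. Hence $\chi=\phi-\zeta Z'$ satisfies $\chi(t,0)=s\zeta/\nu$ and
\begin{equation}\label{3.6}
\chi_t=\mathcal L\chi\ \text{ for } y<0,\qquad\chi_t=-s\chi_y-\frac{s^2}D\chi\ \text{ at } y=0.
\end{equation}
Equip $L^2(e^{sy/D}dy)\times\R$ with the squared norm $\int e^{sy/D}\chi^2dy+(D/s)\chi_0^2$. In this space \eqref{3.6} reads $\chi_t=-\mathcal H\chi$ for the pair $(\chi,\chi(t,0))$, where $\mathcal H$ is the self-adjoint operator of the form
\[\int_{-\infty}^0e^{sy/D}\big(D\chi_y^2+(2Z-r)\chi^2\big)dy+s\chi(0)^2.\]
Since $2Z-r$ has a positive limit at $-\infty$, the essential spectrum of $\mathcal H$ has a positive lower bound. Take $\gamma$ so small that $[-2\gamma,2\gamma]$ contains no nonzero point of the spectrum. The norm of $\chi(t)$ is $O(e^{\gamma|t|})$, so by the spectral theorem $\chi$ is a time independent element of $\ker\mathcal H$.

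Thus $\zeta$ is constant, and $\phi=\phi(y)$ is bounded with $\mathcal L\phi=-\zeta r'Z$ and $\phi(0)=\phi'(0)=0$. Changing sign if necessary, assume $\zeta r'\ge0$. We have
\[D\big(e^{sy/D}(\phi'Z-\phi Z')\big)'=e^{sy/D}Z^2(\phi-\zeta r').\]
As in the proof of Lemma \ref{l3.2}(i), this identity shows that $\{\phi<0\}$ is empty. Hopf's lemma then forces $\phi\equiv0$, and so $\zeta r'\equiv0$.
\end{proof}

\section{Estimates for the difference of two solutions}

Consider two solutions $(u_i,v_i,g_i,h_i)$, $i=1,2$, with the same parameter. Each may be an entire solution or a time translate of a solution of \eqref{1.1}. We call them an \emph{$R$-pair} if, for $|t|\le R$, both satisfy (E1)--(E3) and their fronts stay at distance more than $R+1$ from the fixed boundary, when there is one. Set
\[G=g_1'-g_2',\qquad H=h_1'-h_2',\qquad\lambda=\ell_1-\ell_2,\]
so that $\lambda'=G-H$.

An $R$-pair is \emph{separated} if $\ell_1,\ell_2>R$ for all $|t|\le R$, or $\ell_1,\ell_2<-R$ for all $|t|\le R$. When a pair is treated as separated we replace $\lambda$ by $0$. We then also allow the leading front of both solutions to be $+\infty$, and omit the quantities attached to it. Otherwise all fronts are finite.

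The differences of the densities, seen from the prey fronts, are
\[\phi(t,y)=u_1(t,g_1+y)-u_2(t,g_2+y),\qquad\psi(t,y)=v_1(t,g_1+y)-v_2(t,g_2+y).\]
Replacing $g_i$ by $h_i$ defines $\tilde\phi$ and $\tilde\psi$.

\begin{lem}\label{l4.1}
If $\cN$ is small enough, there are $\gamma_0,C>0$ such that every $R$-pair satisfies
\[|\phi(0,y)|+|\psi(0,y)|\le C\sup_{-R\le t\le0}e^{\gamma_0t}\big(|G(t)|+|\lambda(t)|\big)+Ce^{-\gamma_0(R-|y|)},\qquad|y|\le R.\]
The same holds for $\tilde\phi,\tilde\psi$ with $H$ in place of $G$.
\end{lem}

\begin{proof}
Write each solution in its own frame $y=x-g_i(t)$. Let $z$ be $u_2$ or $v_2$, with diffusion rate $D$ and growth rate $r$, and put
\[\mathcal P_z=\partial_t-D\partial_{yy}-g_2'\partial_y-(r-2z),\qquad\Theta=\sigma^2+z-\sigma z^2.\]
Behind the front of $z$ we compute
\[\mathcal P_z\Theta=(1-\sigma r)z^2+2D\sigma z_y^2+\sigma^2(2z-r).\]
By (E1)--(E3), at each such point either $z^2+z_y^2$ exceeds a fixed positive constant or $r\le-\delta$. So for a small fixed $\sigma>0$, both $\Theta$ and $\mathcal P_z\Theta$ are bounded below by a positive constant.

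Let $M$ be the supremum in the statement. On $\Omega=[-R,0]\times[-R,R]$ put
\[B(t,y)=(M+e^{-\gamma_0R})e^{-\gamma_0t}+e^{-\gamma_0R}\cosh\gamma_0y.\]
For small $\gamma_0$ we have $\mathcal P_z(\Theta B)\ge B/C$. Moreover $|G|+|\lambda|\le B$ in $\Omega$, and $B\ge1/2$ on its parabolic boundary. Behind both prey fronts, and behind both predator fronts, respectively,
\begin{equation}\label{4.1}
\mathcal P_{u_2}\phi=Gu_{1y}-bu_1\psi-\phi^2,\qquad\mathcal P_{v_2}\psi=Gv_{1y}+cv_1\phi-\psi^2.
\end{equation}
In the remaining parts of $\Omega$ we have $\phi=0$ and $|\psi|\le L|\lambda|$, respectively. For a separated pair the predator fronts do not meet $\Omega$, so this remains true with $\lambda=0$.

Let $\Phi=\sup_\Omega|\phi|/B$ and $\Psi=\sup_\Omega|\psi|/B$. Dropping the quadratic terms in \eqref{4.1} and using the maximum principle, we get $\phi\le C(1+b\Psi)B$ and $\psi\le C(1+c\Phi)B$. Exchanging the two solutions gives the same bounds for $-\phi$ and $-\psi$. Thus
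\[\Phi\le C(1+b\Psi),\qquad\Psi\le C(1+c\Phi).\]
Shrink $\cN$ so that $C^2bc\le1/2$. Then $\Phi$ and $\Psi$ are bounded, which is the assertion. The proof in the frames $x-h_i(t)$ is the same.
\end{proof}

By (E1), the translates of spreading solutions by times $t_1\le t_2$ form an $R$-pair with $R=\delta t_1/4$, once $t_1$ is large.

\begin{prop}\label{p4.1}
If $\cN$ is small enough, there are $\gamma,C>0$ with the following properties.

{\rm(a)} Every separated $R$-pair satisfies $|G(0)|+|H(0)|\le Ce^{-\gamma R}$.

{\rm(b)} For every spreading solution there is $T$ such that, for $T\le t_1\le t_2$,
\begin{equation}\label{4.2}
|g'(t_1)-g'(t_2)|+|h'(t_1)-h'(t_2)|\le C|\ell(t_1)-\ell(t_2)|+Ce^{-\gamma\delta t_1/4}.
\end{equation}

{\rm(c)} Suppose that $b_0=0$ and $k_2<k_1<k(\mu,1,1+ac)$ at $p_0$. Take two solutions, each of which is spreading or a locked wave. Then there is $T$ such that their translates by $T\le t_1\le t_2$ satisfy
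\[|G(0)|+|H(0)|+|\lambda(0)|\le Ce^{-\gamma\delta t_1/4}.\]
\end{prop}

\begin{proof}
Fix $0<\gamma<\min\{\gamma_0,a_0,1\}$ such that Lemma \ref{l3.3} holds for each of the steady profiles at $p_0$. Put $w=|G|+|H|$ in (a) and (b), and $w=|G|+|H|+|\lambda|$ in (c). If one of the assertions fails, there are $p_n\to p_0$ and $R_n$-pairs of the corresponding kind with
\begin{equation}\label{4.3}
w_n(0)>ne^{-\gamma R_n},\qquad\text{and, in case (b),}\quad w_n(0)>n|\lambda_n(0)|.
\end{equation}
In (b) and (c) the times of translation can be taken as late as we wish. We pass to subsequences without comment.

{\it Step 1: The limit of the gaps.} Suppose $(b_0,c_0)\ne(0,0)$. We may then assume that the gaps of both members converge to the same constant $\ell_0\in[-\infty,\infty]$, uniformly for $|t|\le R_n$. In (a) this holds because \eqref{4.3} forces $R_n\to\infty$. In (b) it follows from Lemma \ref{l3.2}(ii). In (c), by \eqref{3.2} and compactness, there is $L'$ such that, for large $n$ and late times, $\ell'\le-1/L'$ when $\ell\ge L'$ and $\ell'\ge1/L'$ when $\ell\le-L'$. So $|\ell|\le L'$ eventually, and Lemma \ref{l3.2}(i) gives the claim with $\ell_0$ finite. In all cases, including $b_0=c_0=0$, the functions $w_n$ are uniformly bounded.

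{\it Step 2: Normalization.} Let $t_n$ maximize $w_n(t)e^{-\gamma|t|}$ on $[-R_n,R_n]$, and put $N_n=w_n(t_n)$. By \eqref{4.3},
\[e^{-\gamma(R_n-|t_n|)}\le N_n/n.\]
In particular $R_n-|t_n|\to\infty$. Moreover
\[w_n(t)+|\lambda_n(t)|\le CN_ne^{\gamma(|t|-|t_n|)}\le CN_ne^{\gamma|t-t_n|},\qquad|t|\le R_n.\]
In case (b), the bound on $\lambda_n$ comes from integrating $|\lambda_n'|\le w_n$ from $0$ and using \eqref{4.3}.

Move $t_n$ to the origin, and divide $G,H,\lambda,\phi,\psi,\tilde\phi,\tilde\psi$ by $N_n$. Apply Lemma \ref{l4.1} about each time $t$, with radius $R_n-|t_n|-|t|$. It shows that the four normalized differences of densities are bounded by $Ce^{\gamma|t|}+o(1)$, where $C$ does not depend on $y$ and $o(1)$ is locally uniform.

The functions $\phi$ and $\tilde\psi$ vanish at $y=0$, and
\[G=-\beta\phi_y(t,0),\qquad H=-\mu\tilde\psi_y(t,0).\]
We apply the $L^q$ estimates to \eqref{4.1} and to its analogue in the frames $x-h_i(t)$. They show that the normalized $\phi,\tilde\psi,G,H,\lambda$ converge locally uniformly. We keep the same letters for the limits. These are $O(e^{\gamma|t|})$, and $w(0)=1$.

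{\it Step 3: The limit is zero.} We treat $b_0=0$. The case $c_0=0$ is obtained by exchanging the species, and the sign of the coupling plays no role.

If the prey fronts are finite, both prey profiles converge to $Q_1$ by Lemma \ref{l3.1}(iii). After normalization, the last two terms in the first equation of \eqref{4.1} tend to zero. So $\phi$ solves \eqref{3.5} with constant $r$ and $\zeta(t)=\int_0^tG$. Lemma \ref{l3.3} gives $\phi=0$ and $G=0$. If also $c_0=0$, the same argument gives $H=0$, which contradicts $w(0)=1$.

Let $c_0>0$, and assume that the predator fronts are finite, since otherwise we are done. By Step 1 and Section 3, both predator profiles converge to the same steady profile $Z$. The limit equation is
\[\tilde\psi_t=\mathcal L\tilde\psi+HZ'+c_0Z\tilde\phi,\]
and we have to identify the limit $\tilde\phi$.

If $\ell_0=-\infty$, then $\tilde\phi=0$. If $\ell_0=+\infty$, then $u_i\to a_0$ and $u_{iy}\to0$ near the predator fronts. Hence $\tilde\phi_t=d\tilde\phi_{yy}+s\tilde\phi_y-a_0\tilde\phi$ in $\R^2$, and $\gamma<a_0$ gives $\tilde\phi=0$ again. In both cases $r$ is constant, and Lemma \ref{l3.3} gives $H=0$.

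If $\ell_0$ is finite, then before normalization
\[\tilde\phi(t,y)=\phi(t,y-\ell_1)+u_2(t,g_2+y-\ell_1)-u_2(t,g_2+y-\ell_2).\]
After normalization this converges, locally boundedly and for $y\ne\ell_0$, to $-\lambda(t)Q_1'(y-\ell_0)$. Here $r=1+c_0Q_1(\cdot-\ell_0)$ and $\lambda'=-H$. So $\tilde\psi$ solves \eqref{3.5} with $\zeta=-\lambda$, and Lemma \ref{l3.3} gives $H=\lambda=0$.

In every case $w(0)=0$, a contradiction.
\end{proof}

\section{Long time behavior of $(u,v)$ and asymptotic speeds of $g,h$}

\begin{theo}\label{th5.1}
Let $K$ be a compact subset of $\{a,d,\beta,\mu>0,\ b,c\ge0,\ b\ne a\}$. There is $\ep_K>0$ such that the following holds whenever $p\in K$ and $bc<\ep_K$.

There is exactly one predator wave $(s_2,U_2,V_2)$. If $b<a$, there is exactly one prey wave $(s_1,U_1,V_1)$. Every spreading solution of \eqref{1.1} is of one of the following types, where the limits are taken as $t\to\infty$ and are uniform in $x\ge0$.

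{\rm Type I (the prey escapes):} $\ell\to+\infty$, $(g',h')\to(k_1,s_2)$, and
\[u-\big[U_2(x-h(t))+Q_1(x-g(t))-a\big]\to0,\qquad v-V_2(x-h(t))\to0.\]

{\rm Type II (the predator runs ahead):} $b<a$, $\ell\to-\infty$, $(g',h')\to(s_1,k_2)$, and
\[u-U_1(x-g(t))\to0,\qquad v-\big[V_1(x-g(t))+Q_2(x-h(t))-1\big]\to0.\]

{\rm Type III (the fronts lock):} there is a locked wave $(s,U,V)$ with gap $\ell_*$ such that $\ell\to\ell_*$, $(g',h')\to(s,s)$, and
\[(u,v)-(U,V)(x-h(t))\to0.\]
In particular, $g(t)/t$ and $h(t)/t$ converge for every spreading solution.
\end{theo}

\begin{proof}
Finitely many of the neighborhoods $\cN$ cover $K\cap\{bc=0\}$ with their interiors, and $bc$ has a positive lower bound on the rest of $K$. So it suffices to consider $p\in\cN$.

{\it Step 1: The predator and prey waves.} Take data in a fixed class $\mathcal D_M$, with $h_0$ large and $g_0-h_0=n^2$, and translate the solution about $(n,h(n))$. By Remark \ref{r2.1}, a limit as $n\to\infty$ is an element of $\cE(p)$ with $g\equiv+\infty$ and $h$ finite.

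Any two such elements, translated arbitrarily in time, form a separated $R$-pair for every $R$. By Proposition \ref{p4.1}(a), they all have the same constant speed $s_2$. By Lemma \ref{l4.1}, they all have the same time independent profile in the frame $x-h(t)$. By Lemma \ref{l2.2}, this profile is a predator wave. It is the only one, since every wave belongs to $\cE(p)$. In case (W) the prey wave is obtained in the same way. From \eqref{3.2} and compactness we also get
\begin{equation}\label{5.1}
s_1\to k(\beta_0,d_0,a_0-b_0),\qquad s_2\to k(\mu_0,1,1+a_0c_0)\qquad\text{as } p\to p_0.
\end{equation}

{\it Step 2: The gap has a limit in $[-\infty,\infty]$.} Suppose that $\liminf\ell<\alpha_1<\alpha_2<\limsup\ell$. Let $t\ge T$ and $\ell(t)\in[\alpha_1,\alpha_2]$. The value $\ell(t)$ is taken again at a later time where $\ell'\ge0$, and at a later time where $\ell'\le0$. Using both times in \eqref{4.2}, we obtain
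\[|\ell'(t)|\le Ce^{-\gamma\delta t/4}.\]
The right side is integrable. Hence $\ell$ crosses $[\alpha_1,\alpha_2]$ only finitely often, a contradiction.

{\it Step 3: The profile.} Let $t_n\to\infty$ and $x_n\ge0$. Along a subsequence, the translates about $(t_n,x_n)$ converge to an element of $\cE(p)$, and the speeds of its finite fronts are the limits of the corresponding speeds. If it has no finite front, it is given by Lemma \ref{l2.2}.

If $\ell\to+\infty$, every other limit is a translate of the predator wave, by Step 1, or of $(Q_1,0)$, by Lemma \ref{l3.1}(iii). Since $(t_n,x_n)$ was arbitrary, the solution is of Type I. If $\ell\to-\infty$, we are in case (W) by (E3), and Type II follows in the same way.

If $\ell\to\ell_*\in\R$, then \eqref{4.2} shows that $g'$ and $h'$ converge, necessarily to the same number $s\ge\delta$. Any two limits with finite fronts, translated arbitrarily in time, have $G=H=\lambda=0$. By Lemmas \ref{l4.1} and \ref{l2.2}, they are all translates of one locked wave. The solution is of Type III.
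\end{proof}

The next theorem shows how the four speeds $k_1,k_2,s_1,s_2$ select the type.

\begin{theo}\label{th5.2}
Assume the hypotheses of Theorem {\rm\ref{th5.1}}.

{\rm(i)} If $k_1<s_2$, Type {\rm I} does not occur. If $k_1>s_2$, it occurs. In the latter case $g'$ and $h'$ converge exponentially for every solution of this type, so that $g(t)-k_1t$ and $h(t)-s_2t$ have finite limits.

{\rm(ii)} Let $b<a$. If $k_2<s_1$, Type {\rm II} does not occur. If $k_2>s_1$, it occurs, $g'$ and $h'$ converge exponentially, and $g(t)-s_1t$ and $h(t)-k_2t$ have finite limits.

{\rm(iii)} If $b<a$, $k_1>s_2$ and $k_2>s_1$, all three types occur. This is the case when
\[0<b<a,\qquad k(\beta,d,a-b)<k_2<k_1,\]
and $c$ is sufficiently small.

{\rm(iv)} Suppose that $k_2<k_1<k(\mu,1,1+ac)$ and $b$ is sufficiently small. Then there is exactly one locked wave, and every spreading solution converges to it. The convergence of $g'$, $h'$ and $\ell$ is exponential.
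\end{theo}

\begin{proof}
(i) For Type I we have $\ell'\to k_1-s_2$, so $k_1\ge s_2$. Let $k_1>s_2$. Then $\ell$ grows linearly, and the translates by late times $t_1\le t_2$ form a separated $R$-pair with $R$ proportional to $t_1$. Proposition \ref{p4.1}(a) gives exponential convergence.

To see that Type I occurs, fix $M$ and consider data in $\mathcal D_M$ with $h_0$ large. There is $L'$ such that
\[t\ge L'\ \text{ and }\ \ell\ge L'\text{ on }[0,t]\quad\Longrightarrow\quad\ell'(t)\ge(k_1-s_2)/2.\]
Indeed, along a sequence of counterexamples with $L'\to\infty$, Remark \ref{r2.1} allows us to pass to limits in $\cE(p)$ about the two fronts. These limits have speeds $k_1$ and $s_2$, a contradiction. If $g_0-h_0$ is large enough, then $\ell>L'$ on $[0,L']$, and consequently $\ell\to+\infty$. Thus all data in $\mathcal D_M$ with $h_0$ and $g_0-h_0$ large lead to Type I.

(ii) The proof is the same, with $g_0$ and $h_0-g_0$ large.

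(iii) Take a continuous path of data in some $\mathcal D_M$, with $g_0,h_0$ large along it, whose ends are of Types I and II. All these solutions spread, by Remark \ref{r2.1}. If one of them is of Type I, then at a late time it has a large gap and satisfies (E1)--(E3). By continuous dependence, which follows from uniqueness and compactness, the nearby solutions at that time lie in a class $\mathcal D_{M'}$ with $M'=M'(\cN)$ and also have a large gap. By the proof of (i), they are of Type I. So Type I occupies an open part of the path, and so does Type II. Since the path is connected, some point of it is of Type III. The last assertion follows from \eqref{5.1} with $c_0=0$.

(iv) By \eqref{5.1} with $b_0=0$, we have $k_1<s_2$ and $k_2<s_1$. Spreading solutions exist by Remark \ref{r2.1}, and they are all of Type III by (i) and (ii). Proposition \ref{p4.1}(c) shows that any two locked waves have the same speed and gap, so they coincide by Lemma \ref{l4.1}. Applied to a spreading solution and the wave, it gives the exponential rate.
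\end{proof}

\section{Pulsating free boundaries}

We now show that the conclusion of Theorem \ref{th5.1} fails for some parameters.

\begin{theo}\label{th6.1}
There are positive parameters with $b>a$, and initial data satisfying \eqref{1.2} with $g_0>h_0$, for which the solution of \eqref{1.1} is spreading and has the following property. Each of $g'(t)$, $h'(t)$ and $g(t)-h(t)$ differs from a nonconstant periodic function by $O(e^{-\gamma t})$, for some $\gamma>0$.
\end{theo}

The mechanism is the following; this paragraph is motivation and is not used in the proof. When predation is very fast, the prey survives only between the two fronts, and the predator front is driven by the prey that diffuses into it. Formally one arrives at $u_t=u_{xx}+u$ on $(h,g)$, with $u=0$ at both ends, $g'=-\beta u_x(t,g)$ and $h'=\nu u_x(t,h)$. This problem conserves
\[\int_h^gue^{ix}dx+\frac{e^{ig}}{i\beta}+\frac{e^{ih}}{i\nu}.\]
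In a frame moving with speed $s$, the conservation law produces the eigenvalues $\pm is$. We shall see that the first correction to the limit problem can push them to either side of the imaginary axis.

Let $\ep>0$ be small, $0<s<2$, $P>0$ and $D=s/P$. We consider
\begin{equation}\label{6.1}
u_t=u_{xx}+u(\ep^2-\ep^5u-v),\qquad v_t=D\big[v_{xx}+v\big(u+\ep^5(1-v)\big)\big],
\end{equation}
with the boundary conditions of \eqref{1.1}. In the variables $D\ep^5t$, $\ep^{5/2}x$, $u/D$ and $v$, this is \eqref{1.1} with rescaled moving parameters and
\[d=1/D,\qquad a=1/(D\ep^3),\qquad b=1/(D\ep^5),\qquad c=D/\ep^5.\]
Below, $P$ stays in a compact neighborhood of $1/\sqrt3$. The number $s$ is fixed before $\ep$ is taken small.

\subsection{A family of locked waves}

We look for a wave with speed $\ep s$, and choose $\beta$ and $\mu$ afterwards. For $y<0$ the equations are
\begin{equation}\label{6.2}
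U''+\ep sU'+U(\ep^2-\ep^5U-V)=0,\qquad V''+\ep PV'+V\big(U+\ep^5(1-V)\big)=0.
\end{equation}
At $\ep=0$ the rest point $(0,1)$ has exponents $1,0,0,-1$. Its strong unstable manifold is therefore one dimensional, and it depends analytically on $(\ep,P)$ for small $|\ep|$. We take the branch with $U>0$. At $\ep=0$ it is given by
\[V=1-U,\qquad(U')^2=U^2-\tfrac23U^3.\]
So $V$ has a first zero, which is transversal and persists for small $\ep$. We place it at $y=0$. Then
\begin{equation}\label{6.3}
U(0)=1+O(\ep),\qquad U'(0)=1/\sqrt3+O(\ep),\qquad V'(0)=-1/\sqrt3+O(\ep).
\end{equation}

For $y>0$ put $V=0$ and continue $U$ by its equation. As a function of $\xi=\ep y$, $\hat U=\ep U$ solves $\hat U_{\xi\xi}+s\hat U_\xi+\hat U(1-\ep^2\hat U)=0$. By \eqref{6.3}, up to an error $O(\ep^2)$ it is a multiple of
\[e^{-s\xi/2}\sin\frac{\pi(\xi+\sqrt3\,\ep)}{l_s},\qquad l_s=\frac{\pi}{\sqrt{1-s^2/4}}.\]
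Hence $U$ has a first zero $\ell_*>0$, which is transversal, and
\begin{equation}\label{6.4}
\ep\ell_*=l_s-\sqrt3\,\ep+O(\ep^2).
\end{equation}
With $\beta=\ep s/|U'(\ell_*)|$ and $\mu=\ep s/|V'(0)|$ we obtain a locked wave of \eqref{6.1}, depending analytically on $(\ep,P)$.

\subsection{The spectrum}

Consider \eqref{6.1} on $x<g(t)$ and $x<h(t)$, without the fixed boundary. Straighten both fronts by
\[x=h(t)+y+(\ell(t)-\ell_*)\chi_0(y),\]
where $\chi_0$ is smooth, $\chi_0=0$ for $y\le\ell_*/3$ and $\chi_0=1$ for $y\ge2\ell_*/3$. For nearby parameter values we keep the same reference interval. Let $Z$ be the deviation of $(u,v,\ell)$ from the wave, and set
\[X_0=L^2(-\infty,\ell_*)\times L^2(-\infty,0)\times\R,\qquad X_1=(H^2\cap H^1_0)\times(H^2\cap H^1_0)\times\R.\]
The Stefan conditions express $g'$ and $h'$ as continuous affine functions of $Z\in X_1$. The problem becomes $Z_t=\mathcal F(Z)$ with $\mathcal F(0)=0$. Here $\mathcal F$ maps a neighborhood of $0$ in $X_1$ into $X_0$, and is analytic in $(Z,\ep,P)$.

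The operator $A=\mathcal F'(0)$ is a lower order perturbation of two Dirichlet Laplacians, so it is sectorial. Up to a relatively compact term, it is the triangular operator with the constant coefficients found at $y=-\infty$. Therefore, in ${\rm Re}\,\lambda>-D\ep^5$, the operator $A-\lambda$ is Fredholm of index zero and the spectrum consists of isolated eigenvalues.

Let $\tilde A$ be the linearization obtained by adjoining the displacement $\eta$ of $h$ as a further unknown. It is block triangular, with diagonal blocks $A$ and $0$. If $(\dot u,\dot v,\dot\ell)$ denotes the perturbation, put
\[\phi=\dot u-(\eta+\dot\ell\chi_0)U',\qquad\psi=\dot v-\eta V'.\]
This substitution is invertible. The displacements of $h$ and $g$ are $-\psi(0)/V'(0)$ and $-\phi(\ell_*)/U'(\ell_*)$. By the computation that led to \eqref{3.6}, the equation for an eigenvalue $\ep^2s\Lambda$ of $\tilde A$ becomes
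\begin{equation}\label{6.5}
\left\{\begin{array}{ll}
\phi''+\ep s\phi'+(\ep^2-2\ep^5U-V)\phi-U\psi=\ep^2s\Lambda\phi,&y<\ell_*,\\[1mm]
\psi''+\ep P\psi'+\big(U+\ep^5(1-2V)\big)\psi+V\phi=\ep^2P\Lambda\psi,\quad&y<0,\\[1mm]
\psi'(0)+\ep(\Lambda+P)\psi(0)=0,\\[1mm]
\phi'(\ell_*)+\ep(\Lambda+s)\phi(\ell_*)=0.
\end{array}\right.
\end{equation}
Here $\phi,\psi\in H^2$, and $\psi$ is taken to be zero for $y>0$ in the first equation. Define
\[\kappa=\frac{-P+\sqrt{P^2+4P\Lambda+4\ep^3}}2,\qquad\omega^2=s\Lambda-1+\frac{s^2}4,\qquad S=\frac{\sinh\omega l_s}{\omega}.\]
Note that ${\rm Re}\,\kappa>0$ when $\ep>0$ and ${\rm Re}\,\Lambda\ge0$.

\begin{lem}\label{l6.1}
For $\Lambda$ near any given compact part of the imaginary axis and $|\ep|$ small, there is an analytic function $E(\Lambda,\ep,P)$ with the following properties. If $\ep>0$ and ${\rm Re}\,\kappa>0$, then $\ep^2s\Lambda$ is an eigenvalue of $\tilde A$ exactly when $E=0$, and a simple zero gives an algebraically simple eigenvalue. Moreover,
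\begin{equation}\label{6.6}
E=-(\Lambda^2+1)S-\frac{\ep}{\sqrt3}\Lambda(2\kappa+2P-\Lambda)\Big[\cosh\omega l_s+\Big(\Lambda+\frac s2\Big)S\Big]+O(\ep^2).
\end{equation}
For the eigenfunction belonging to a zero $\Lambda=i+O(\ep)$, suitably normalized, the displacements of $h$ and $g$ have moduli $1+O(\ep)$ and $e^{-sl_s/2}+O(\ep)$.
\end{lem}

The proof is given in the appendix.

\begin{lem}\label{l6.2}
There are $s$, an arbitrarily small $\ep>0$, and $P_0$ with the following properties. At $P=P_0$ the operator $A$ has simple eigenvalues $\pm i\omega_0\ne0$. They cross the imaginary axis with nonzero speed as $P$ varies. No point $ij\omega_0$ with $j\in\mathbb Z\setminus\{\pm1\}$ belongs to the spectrum.
\end{lem}

\begin{proof}
The zeros of $E(\cdot,0,P)$ on the imaginary axis are $0$ and $\pm i$, and they are simple. At $\Lambda=i$ we may take $\omega=i+s/2$, and the bracket in \eqref{6.6} then equals $e^{\omega l_s}$. So the zero near $i$ is
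\[\Lambda(\ep,P)=i-\frac{\ep}{\sqrt3}\Big(P+\sqrt{P^2+4iP}-i\Big)\Pi_s+O(\ep^2),\qquad\Pi_s=\frac{i+s/2}{1-e^{-(s+2i)l_s}}.\]
As $s\to0$ we have $l_s=\pi+O(s^2)$, and hence $\pi s\Pi_s\to i$. Consequently
\[\sqrt3\,\pi s\ {\rm Re}\,\partial_\ep\Lambda(0,P)\longrightarrow Y(P)-1,\qquad Y(P)={\rm Im}\sqrt{P^2+4iP},\]
in $C^1$ with respect to $P$. Since $P=Y^2/\sqrt{4-Y^2}$, the function $Y-1$ has a simple zero at $P=1/\sqrt3$.

Fix $s$ small, and apply the implicit function theorem to the analytic function $\ep^{-1}{\rm Re}\,\Lambda(\ep,P)$. We obtain an analytic curve $P(\ep)$, $0\le\ep<\ep_0$, along which $\Lambda=i\Omega(\ep)$ is purely imaginary and $\Omega(0)=1$. For $\ep>0$ we have $\partial_P{\rm Re}\,\Lambda\ne0$ on this curve. Put $\omega_0=\ep^2s\Omega(\ep)$.

By translation invariance, $\Lambda=0$ is a zero of $E$ for $\ep>0$, and it is simple for small $\ep$. So $0$ is an algebraically simple eigenvalue of $\tilde A$, and therefore it is not an eigenvalue of $A$.

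Let $|j|\ge2$. Along the curve, $A-ij\omega_0$ is Fredholm of index zero and is locally analytic in $\ep\in(0,\ep_0)$. By \eqref{6.6} it is invertible for all sufficiently small $\ep$. The analytic Fredholm theorem shows that it is invertible outside a discrete subset of $(0,\ep_0)$. We choose $\ep$ outside the countable union of these sets, and put $P_0=P(\ep)$.
\end{proof}

\subsection{Proof of Theorem \ref{th6.1}}

We use two results on a sectorial operator $A_0$ in $X_0$ with domain $X_1$.

{\it Hopf bifurcation} (\cite{DL}, \cite[Section 9.3]{Lun}). Let $\mathcal G(Z,P)$ be smooth from a neighborhood of $(0,P_0)$ in $X_1\times\R$ to $X_0$, with $\mathcal G(0,P)=0$ and $\mathcal G_Z(0,P_0)=A_0$. Suppose that $\mathcal G_Z(0,P)$ has the spectral properties listed in Lemma \ref{l6.2}. Then $Z'=\mathcal G(Z,P)$ has a branch of nonconstant periodic solutions in $C^{1/4}(\R;X_1)\cap C^{5/4}(\R;X_0)$. The branch issues from $(0,P_0)$ and is tangent to the periodic solutions of the linearized equation.

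{\it Bounded solutions} (\cite[Section 4.4]{Lun}). Suppose that $A_0+\gamma$ has no spectrum on $i\R$. Then, for each bounded $f\in C^{1/4}(\R;X_0)$, the equation $Y'=(A_0+\gamma)Y+f$ has a unique bounded solution, and $\|Y\|_{C^{1/4}(\R;X_1)}\le C\|f\|_{C^{1/4}(\R;X_0)}$.

\medskip
{\it Step 1: A pulsating wave.} Fix $s$ and $\ep$ as in Lemma \ref{l6.2}. Near the wave, $h'$ is close to $\ep s>0$, so we may use $\tau=h(t)$ as the time variable. The equation becomes
\[Z_\tau=\mathcal G(Z,P):=\mathcal F(Z)/h',\qquad A_0:=\mathcal G_Z(0,P_0)=A/(\ep s).\]
The Hopf theorem gives arbitrarily small periodic solutions $Z^\sharp$, with $P$ close to $P_0$. By the last assertion of Lemma \ref{l6.1}, none of $g'$, $h'$, $\ell$ is constant along them.

Choose $y_0$ such that $|u|\le1$ and $3/4\le v\le5/4$ for $y\le-y_0$, with room to spare, whenever $Z$ is small. In this region $u$ solves a linear equation whose zero order coefficient lies in $[-2,-1/2]$. The function $v-1$ solves one with zero order coefficient at most $-D\ep^5/2$ and source $Dvu$. By the maximum principle, the periodic solution satisfies
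\begin{equation}\label{6.7}
|u|+|v-1|\le Ce^{\gamma_1y}\qquad\text{for } y\le-y_0,
\end{equation}
with $C,\gamma_1>0$ independent of the amplitude. By interior estimates, the same bound holds for $\partial_\tau^i\partial_y^j(u,v-1)$ with $i\le1$ and $j\le2$.

{\it Step 2: The fixed boundary.} For $x\le\tau$, let $W(\tau,x)$ be the value of $(u,v-1)$ at $y=x-\tau$. In this region \eqref{6.1} has the form
\[h'W_\tau=\mathbb DW_{xx}+f_1W+f_2(W),\]
with $\mathbb D={\rm diag}(1,D)$, a constant matrix $f_1$ and a homogeneous quadratic map $f_2$. Put $\check W(\tau,x)=W(\tau,-x)$. Let $\zeta(x)=\chi_1(x/R)$, where $\chi_1$ is smooth, equals $1$ on $(-\infty,1/2]$ and vanishes on $[1,\infty)$. For $\tau>R$ define
\[\mathcal R(\tau,Z)=\frac{{\bf1}_{\{x>0\}}}{h'}\Big\{f_2(W+\zeta\check W)-f_2(W)-\zeta f_2(\check W)+\mathbb D(2\zeta'\check W_x+\zeta''\check W)\Big\}.\]
We regard this as an element of $X_0$ with last component zero. Suppose that
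\begin{equation}\label{6.8}
Z_\tau=\mathcal G(Z,P)+\mathcal R(\tau,Z).
\end{equation}
Then $W$ solves the unmodified equation for $x<0$, and substitution shows that $W+\zeta\check W$ solves it for $x>0$. The latter function has zero derivative at $x=0$, and it equals $W$ for $x\ge R$. Together with the unchanged part near the fronts, it gives a solution of \eqref{6.1} with all the boundary conditions of \eqref{1.1}.

Choose $\gamma\in(0,\gamma_1)$ so small that $A_0+\gamma$ has no imaginary spectrum. This is possible because the spectrum of $A_0$ in a strip about $i\R$ is finite. Let $\chi_2$ be smooth, zero on $(-\infty,0]$ and one on $[1,\infty)$. We seek $Z=Z^\sharp+Y$, where
\begin{equation}\label{6.9}
Y_\tau=A_0Y+\chi_2(\tau-T)\Big\{\mathcal G(Z^\sharp+Y,P)-\mathcal G(Z^\sharp,P)-A_0Y+\mathcal R(\tau,Z^\sharp+Y)\Big\},\qquad\tau\in\R.
\end{equation}
We use the norms $\|Y\|_j=\|e^{\gamma(\tau-T)}Y\|_{C^{1/4}(\R;X_j)}$, $j=0,1$, and the ball $\|Y\|_1\le\sigma$.

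Translation is Lipschitz in the shift as a map from $H^2$ to $H^1$. Multiplication by ${\bf1}_{\{y>-\tau\}}$ is $\frac12$-H\"older in $\tau$ as a map from $H^1$ to $L^2$. Also $|\zeta'|+|\zeta''|+|\zeta'''|\le C/R$. With \eqref{6.7}, these facts show that the last term of \eqref{6.9} has $\|\cdot\|_0$ norm at most $Ce^{-\gamma_1(T-R)}$ at $Y=0$. They also show that its Lipschitz constant on the ball is at most
\[C\big(|P-P_0|+\|Z^\sharp\|_{C^{1/4}(\R;X_1)}+\sigma+R^{-1}+e^{-\gamma_1(T-R)}\big),\]
with $C$ independent of $R$ and $T$. Take the amplitude of $Z^\sharp$ and $\sigma$ small, then $R$ large, and then $T$ large. The result on bounded solutions and the contraction principle give a solution of \eqref{6.9}. Thus \eqref{6.8} holds for $\tau\ge T+1$, and
\begin{equation}\label{6.10}
\|Z(\tau)-Z^\sharp(\tau)\|_{X_1}=O(e^{-\gamma\tau}).
\end{equation}

{\it Step 3: Positivity.} We return to the time $t$. The solution $(u,v,g,h)$ just constructed is classical by parabolic regularity, and it is uniformly $C^1$ close to the wave. Hence $v>0$ on $[0,h)$, $u>0$ on $[h-y_0,g)$, and $u(t,h-y_0)\ge m$ for some $m>0$. Also $\ep s/2\le h'\le2\ep s<1/8$.

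On $0<x<h-y_0$ we have $u_t=u_{xx}+ru$ with $-2\le r\le-1/2$. For large $C$ the function
\[m\,\frac{\cosh2x}{\cosh2(h(t)-y_0)}-Ce^{-t/2}\]
is a lower solution there. Its first term is at least a constant multiple of $e^{-t/4}$. Therefore $u>0$ on $[0,g(t))$ for all large $t$. We take such a time as the initial time, and the data then satisfy \eqref{1.2}.

Finally, by \eqref{6.10}, $dt/d\tau=1/h'$ differs from the same quantity for $Z^\sharp$ by $O(e^{-\gamma\tau})$. So the two functions $t(\tau)$ differ by a constant, up to an exponentially small error. Hence $g'$, $h'$ and $\ell$ approach the corresponding periodic functions of $t$ exponentially. \qed

\section{Discussion--biological significance of the conclusions}

{\bf (A)} The product $bc$ measures the feedback of a species on itself through the other species. It is small, for example, when a generalist predator gains little from this particular prey, however heavily it hunts it. In that situation Theorem \ref{th5.1} says that the invasion settles down. Each range boundary acquires a definite speed, and the populations behind it take a fixed shape.

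{\bf (B)} The two effects of predation act on the gap in opposite ways.

(I) The benefit to the predator holds the fronts together. A predator that falls behind finds more food and speeds up. In the range of Theorem \ref{th5.2}(iv), it ends up at a fixed distance from the prey front, although it would be the slower species on its own.

(II) The harm to the prey drives the fronts apart. A prey that falls behind meets more predators and slows down further. In the range of Theorem \ref{th5.2}(iii), a species with a large enough head start keeps the lead forever. The asymptotic speeds then cannot be predicted from the parameters alone.

{\bf (C)} Under strong feedback the two range boundaries can advance in periodic surges (Theorem \ref{th6.1}). This happens in a constant environment, and with local population dynamics that have no cycles.

{\bf (D)} Several questions remain open. The threshold $\ep_K$ comes from a compactness argument and is not explicit, and we do not know whether Theorem \ref{th5.1} holds for all $bc<1$. The value $b=a$ is not treated. In the borderline cases $k_1=s_2$ and $k_2=s_1$, Theorem \ref{th5.1} applies, but we do not decide whether the corresponding separation occurs. We have not determined the stability of the pulsating waves. They do have a mean speed, and whether $g(t)/t$ and $h(t)/t$ converge for all parameters is unknown.

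\section*{Appendix. Proof of Lemma \ref{l6.1}}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}

{\it Step 1: The decaying solutions in $y<0$.} As $y\to-\infty$, the coefficients of the first two equations in \eqref{6.5} converge at the rate $O(e^{3y/4})$. The limiting system has one exponent near $1$, one near $-1$, and the exponents $\ep\kappa$ and $-\ep(\kappa+P)$. The exponent $\ep\kappa$ belongs to $(\phi,\psi)=(0,1)$.

No exponent has real part near $1/2$. We argue as in the gap lemma \cite{GZ}, using variation of constants and a contraction on a half-line $(-\infty,-y_1]$ in the norm $\sup e^{-y/2}|\cdot|$. This gives a fast solution $(\phi_1,\psi_1)=O(e^{y/2})$, unique up to a factor, and a slow solution
\[(\phi_2,\psi_2)=(0,1)e^{\ep\kappa y}+O(e^{y/2}).\]
The terms $O(e^{y/2})$ depend analytically on the parameters in this norm, including at $\ep=0$.

The fast solution depends on $\Lambda$ only through $\ep^2\Lambda$. When that quantity vanishes, it is a multiple of $(U',V')$. We normalize by $\psi_1(0)=V'(0)$, so that
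\[(\phi_1,\psi_1)=(U',V')+O(\ep^2e^{y/2}).\]
Adding a multiple of the fast solution to the slow one, we arrange that $\psi_2(0)=0$. At $\ep=0$, system \eqref{6.2} is invariant under $(U,V)\mapsto\varrho^2(U,V)(\varrho y)$. Hence
\[(\phi_2,\psi_2)=\big(U+\tfrac12yU',\ V+\tfrac12yV'\big)\qquad\text{at }\ep=0.\]
In particular $\phi_2(0)=1+O(\ep)$ and $\psi_2'(0)=\frac32V'(0)+O(\ep)$.

For $\ep>0$ and ${\rm Re}\,\kappa>0$, these two solutions span the solutions that decay at $-\infty$. Since $V''(0)=-\ep PV'(0)$, the condition at $y=0$ in \eqref{6.5} singles out the multiples of
\[(\phi,\psi)=(\phi_1,\psi_1)+\alpha(\phi_2,\psi_2),\qquad\alpha=-\tfrac23\ep\Lambda+O(\ep^2).\]

{\it Step 2: The flux at $y=0$.} Adding the two equations of \eqref{6.2} and integrating over $y<0$, we get $U'(0)+V'(0)=\ep(P-s)+O(\ep^2)$. Therefore
\begin{equation}\label{A.1}
\phi(0)+\psi(0)=\ep(P-s)+\alpha+O(\ep^2).
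\end{equation}
Adding the first two equations of \eqref{6.5} gives
\[(\phi'+\ep s\phi+\psi'+\ep P\psi)'=\ep^2(s\Lambda-1)\phi+(\ep^2P\Lambda+\ep^5)\psi+O(\ep^5e^{y/2}).\]
Write $\psi=\alpha e^{\ep\kappa y}+\psi_r$, and note that $\ep^2P\Lambda+\ep^5=\ep^2\kappa(\kappa+P)$. We have
\[\int_{-\infty}^0\phi\,dy=1+O(\ep),\qquad\int_{-\infty}^0\psi_r\,dy=-1+O(\ep).\]
Integrating and using the condition at $y=0$, we find
\[\phi'(0)+\ep s\phi(0)-\ep\Lambda\psi(0)=\ep(\kappa+P)\alpha+\ep^2(s\Lambda-1-P\Lambda)+O(\ep^3).\]
Adding $\ep\Lambda$ times \eqref{A.1} yields
\begin{equation}\label{A.2}
\phi'(0)+\ep(\Lambda+s)\phi(0)=-\ep^2\Big[1+\tfrac23\Lambda(\Lambda+\kappa+P)\Big]+O(\ep^3).
\end{equation}

{\it Step 3: The interval between the fronts.} In the variable $\xi=\ep y$, the first equation of \eqref{6.5} for $y>0$ reads
\[\phi_{\xi\xi}+s\phi_\xi+(1-s\Lambda)\phi=2\ep^2\hat U\phi.\]
By \eqref{A.2}, its Cauchy data at $\xi=0$ are analytic up to $\ep=0$. Put $\Gamma=\phi_\xi+(\Lambda+s)\phi$, so that the last condition in \eqref{6.5} is $\Gamma(\ep\ell_*)=0$. We have
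\begin{equation}\label{A.3}
\phi_\xi=\Gamma-(\Lambda+s)\phi,\qquad\Gamma_\xi=\Lambda\Gamma-(\Lambda^2+1)\phi+O(\ep^2).
\end{equation}
Continue this outer solution backward to $\xi_0=-\sqrt3\,\ep$. Since $\phi(0)=1/\sqrt3+O(\ep)$, \eqref{A.2} and \eqref{A.3} give
\[\Gamma_0:=\frac{\Gamma(\xi_0)}{\phi(\xi_0)}=-\sqrt3\,\ep\Big[\tfrac23\Lambda(\Lambda+\kappa+P)-\Lambda^2\Big]+O(\ep^2)=-\frac{\ep}{\sqrt3}\Lambda(2\kappa+2P-\Lambda)+O(\ep^2).\]
Define $E=e^{sl_s/2}\,\Gamma(\ep\ell_*)/\phi(\xi_0)$. By \eqref{6.4}, $\ep\ell_*-\xi_0=l_s+O(\ep^2)$. The constant coefficient system in \eqref{A.3} has exponents $-s/2\pm\omega$. Solving it, we obtain
\[E=\Gamma_0\cosh\omega l_s+\Big[\Big(\Lambda+\frac s2\Big)\Gamma_0-(\Lambda^2+1)\Big]S+O(\ep^2),\]
which is \eqref{6.6}.

By construction, the zeros of $E$ give the eigenvalues, and the eigenspaces are one dimensional. Suppose there is a generalized eigenfunction. After normalization, its difference from $\partial_\Lambda(\phi,\psi)$ satisfies the first three lines of \eqref{6.5}, and so is a multiple of $(\phi,\psi)$. The last line then gives $\partial_\Lambda E=0$. Hence a simple zero gives an algebraically simple eigenvalue.

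Finally, if $\Lambda=i+O(\ep)$, then $\Gamma=O(\ep)$ and $\phi=e^{-(s+i)\xi}/\sqrt3+O(\ep)$ between the fronts. Since $\psi(0)=V'(0)$ and $|U'(\ell_*)|=e^{-sl_s/2}/\sqrt3+O(\ep)$, the two displacements have the stated moduli. \qed

\end{document}
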